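# A Short Proof of the Nonexistence of Wandering Domains for Infinitely Renormalizable Hénon Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ou proved that a strongly dissipative, infinitely period-doubling renormalizable Hénon-like map has no wandering domain. We give a short proof of this theorem. A single curve in a wandering disk is followed through the renormalization levels. It stays close to the graphs of the unimodal parts, and it grows at every step until a very long run of rescalings occurs. This forces a number attached to wandering disks to be bounded away from zero, and also shows that the number can always be halved.

## 1 Introduction

We consider Hénon-like maps
$$F(x,y)=(f(x)-\epsilon(x,y),\,x),$$
where $f$ is an analytic unimodal map and $\epsilon$ is analytic and small. By a *wandering domain* we mean a nonempty connected open set that meets no stable manifold of a saddle periodic point.

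In dimension one, sufficiently regular maps have no wandering intervals; see [10] for the theory and its history. In dimension two, wandering domains do occur near homoclinic tangencies [5, 8], even for polynomial maps [2]. For an infinitely period-doubling renormalizable Hénon-like map, each nonescaping orbit converges to a saddle periodic orbit or to an attracting Cantor set [7, 9]. Van Strien [13] and Lyubich and Martens [9] asked whether such a map can have a wandering domain. Ou answered the question in [11], and treated arbitrary stationary combinatorics in his thesis [12].

This article gives a simpler proof of the main theorem of [11]. The precise statement is Theorem 7.2.

**Theorem** (Ou). *For an infinitely period-doubling renormalizable Hénon-like map with sufficiently strong dissipation, no wandering domain exists. Equivalently, the stable manifolds of the saddle periodic points form a dense set.*

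The underlying strategy is Ou's. One iterates and rescales a wandering domain, uses one-dimensional expansion while it is available, and falls back on the thickness of the domain when expansion fails. Two changes shorten the argument.

1. **We follow a curve and measure its height.** The curve remains $C^1$-close to the graph $x=f_n(y)$ of the unimodal part of the current renormalization. Every iteration and every rescaling then increases its height by a definite factor, so there is no contraction near the critical point to recover from. This replaces the geometry of the tip, the good and bad regions, and the three expansion estimates of [11, Sections 5, 8, 9]. The computation is a perturbed, one-step form of Ou's rescaling trick for degenerate maps [11, Section 7]. Following curves close to a one-dimensional model is itself a standard device, as in [1].

2. **We use a descent.** A wandering disk of radius $r$ on renormalization level $n$ is assigned a number $\mu$ comparable to $2^{-n}\log(1/r)$. We show that $\mu$ is bounded away from zero, and that every wandering disk produces another with at most half the value. This replaces the double sequence, the two-row lemma and the induction over rows in [11, Section 10].

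The only input on Hénon-like maps is the basic renormalization theory of [4, 9], stated in Proposition 4.1. The universal asymptotics of the Jacobian, used in [11], is not needed.

### Outline of the article

Sections 2–4 fix notation and recall the background. Section 5 defines the rescaled orbit of a wandering domain. Section 6 shows that this orbit soon contains a long run of rescalings. Section 7 bounds the loss of thickness and concludes the proof. Section numbers of [11] refer to the 2017 preprint.

## 2 Notations

Write $I=[-1,1]$, and $|J|$ for the length of an interval $J$. The $C^k$-norm is the largest of the sup norms of a function and its partial derivatives of order at most $k$. A *disk* is an open Euclidean disk.

A *vertical graph* is a set $\{(\gamma(y),y):y\in J\}$. The *strip* between two vertical graphs in a rectangle contains its horizontal edges but not the two graphs, which are called its *sides*.

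Constants, and the meaning of "large $n$", may depend on the map $F$. They never depend on a wandering domain or on the renormalization level.

## 3 Unimodal Maps

We need two properties of the fixed point $g$ of period-doubling renormalization.

Recall the following facts [3, 6], with the normalization $g(\pm1)=-1$. The map $g:I\to I$ is even, is analytic near $I$, has negative Schwarzian derivative, and has $g'<0$ on $(0,1]$. It satisfies
$$g(y)=-\lambda\,g^2(-y/\lambda),\qquad \lambda=2.5029\ldots\tag{3.1}$$
The point $q=1/\lambda$ is fixed, and $q<g(0)<1$. Let $\hat q\in(q,1)$ be the point with $g(\hat q)=-q$.

The next lemma is known (compare [4, Section 3.5] and [11, Section 3]). We include its proof.

**Lemma 3.1.** *We have $g(0)<\hat q$, and $|g'(y)|>1$ for $q\le|y|\le1$.*

*Proof.* By (3.1), $g(g(0))=-g(0)/\lambda>-q=g(\hat q)$. This gives the first claim.

If $|g'(q)|\le1$, then by Singer's theorem [10, Section II.6] the point $q$ attracts the critical point or an endpoint of $I$. This is impossible, since $g(\pm1)=-1$ and $g^{2^k}(0)=(-\lambda)^{-k}g(0)\to0$. Hence $|g'(q)|>1$.

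Differentiating (3.1) at $-1$ gives $|g'(\pm1)|=g'(q)^2>1$. By the minimum principle for negative Schwarzian derivative [10, Section II.6], $|g'|$ attains its minimum over $[q,1]$ at an endpoint. Since $g$ is even, the lemma follows. ∎

## 4 Hénon-like Maps

This section recalls the renormalization theory of [4, 9], in the coordinates of [11, Section 4].

### 4.1 The class of maps

Fix $\delta>0$ and closed intervals $I^v\supset I^h\Supset I$. We consider maps $F=(f-\epsilon,x)$ on $I^h\times I^v$ with the following properties.

- The map $f$ belongs to the class $\mathcal U_\delta(I^h)$ of analytic unimodal maps with negative Schwarzian derivative and $f(\pm1)=-1$. The full list of conditions is in [11, Section 4.1]; they enter only through Proposition 4.1.
- The function $\epsilon$ extends holomorphically to the complex $\delta$-neighborhood of the rectangle, where $|\epsilon|<\bar\epsilon$.

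For small $\bar\epsilon$, the local stable manifolds below are vertical graphs. There is a saddle fixed point near $(-1,-1)$. Its local stable manifold and the other component of the preimage of that manifold bound a strip $D$, and $F(D)\subset D$.

Let $p\in D$ be the saddle fixed point with negative expanding multiplier, and let $W^0$ be its local stable manifold. Let $W^1$ be the other component of $F^{-1}(W^0)$, and let $W^2$ be the right component of $F^{-1}(W^1)$. Denote by $B$ the strip between $W^1$ and $W^0$, and by $C$ the strip between $W^0$ and $W^2$. Then $F(C)\subset B$.

The map is *renormalizable* if $F(B)\subset C$. Its renormalization is the Hénon-like map
$$RF=\phi\circ F^2\circ\phi^{-1},\qquad \phi(x,y)=\big(s(f(x)-\epsilon(x,y)),\,s(y)\big),$$
where $s$ is an orientation-reversing affine normalization. The infinitely renormalizable maps form the class $\mathcal I_\delta(I^h\times I^v,\bar\epsilon)$.

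As in [11], a *non-degenerate open* map is one that sends $D$ diffeomorphically onto its image. If this is only assumed away from the horizontal edges of $D$, first shorten $I^v$ slightly. Nothing is lost, because $F(D)$ stays away from those edges.

### 4.2 Convergence of the renormalizations

Write $F_n=R^nF$. A subscript $n$ marks an object belonging to $F_n$. In particular, the vertical domains satisfy $I^v_{n+1}=s_n(I^v_n)$.

**Proposition 4.1** (de Carvalho, Lyubich, Martens). *Given $\delta>0$ and $I^v\supset I^h\Supset I$, there is $\bar\epsilon>0$ such that every $F\in\mathcal I_\delta(I^h\times I^v,\bar\epsilon)$ has the following properties.*

1. *For every $n$, $F_n(D_n)\subset D_n$ and $F_n^2(C_n)\subset C_n$. The map $\phi_n:C_n\to D_{n+1}$ is a diffeomorphism, and $\phi_n\circ F_n^2=F_{n+1}\circ\phi_n$ on $C_n$.*

2. *For every $n$, the sides of $C_n$ lie in $D_n\cap W^s(p_n)$. Every orbit of $F_n$ in $D_n$ meets $C_n$ or $W^s(p_n)$.*

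*Moreover, there are $a>0$, $\theta\in(0,1)$ and representations $F_n=(f_n-\epsilon_n,x)$ such that the following hold with $I'=[-1-a,1+a]$ and $e_n=\theta^{2^n}$.*

3. *As $n\to\infty$, $f_n\to g$ in $C^2(I')$, and $s_n$ converges to $y\mapsto-\lambda y$. The sides of $D_n$ converge uniformly to the lines $x=\pm1$, and those of $C_n$ to the lines $x=q$ and $x=\hat q$.*

4. *For large $n$,*
$$\|\epsilon_n\|_{C^1(I'\times I_n^v)}\le e_n,\qquad \|f_{n+1}-s_n\circ f_n^2\circ s_n^{-1}\|_{C^1(I')}\le e_n.$$

For the conjugacy and the estimates, see [4, Lemma 3.4, Theorems 3.5 and 4.1, Lemma 7.4]. The bounds on derivatives follow from the holomorphic bounds there by Cauchy's estimates. For the growing vertical domains, the stable manifolds and the dynamics on the strips, see [9, Section 2, Lemmas 3.1–3.3 and 4.2].

**Remark 4.2.** The rectangle contains both fixed points, so it is wider than the dynamical interval on which [4] normalizes its maps. This extension is adopted in a footnote to [4, Section 3.2] and used in [9, Sections 3–4]. It is also the framework in which the theorem of [11] is stated and proved.

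## 5 Rescaled Orbits

From now on, $F$ is a non-degenerate open map as in Proposition 4.1. In this section we move wandering domains between renormalization levels.

The composition $\Phi^n=\phi_{n-1}\circ\dots\circ\phi_0$ maps a subset of $D_0$ diffeomorphically onto $D_n$ and conjugates $F^{2^n}$ to $F_n$. Hence $F_n$ is a diffeomorphism of $D_n$ onto its image.

A *wandering domain of level $n$* is a set $U\subset D_n$ such that $(\Phi^n)^{-1}(U)$ is a wandering domain of $F$. If $U$ is a disk, we call it a *wandering disk*.

Let $U$ be a wandering domain of level $n$. Then so is $F_n(U)$, and if $U\subset C_n$, then $\phi_n(U)$ is one of level $n+1$. The set $U$ avoids $W^s(p_n)$, because $(\Phi^n)^{-1}(p_n)$ is a saddle periodic point of $F$. Since $U$ is connected, Proposition 4.1(2) gives
$$U\subset C_n\quad\text{or}\quad U\cap C_n=\emptyset.\tag{5.1}$$

**Lemma 5.1.** *If $F$ has a wandering domain, then there are wandering disks of every level.*

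*Proof.* Let $U$ be a wandering domain of level $n$. By Proposition 4.1(2), some $F_n^t(U)$ meets $C_n$, and by (5.1) it lies in $C_n$. Then $\phi_n(F_n^t(U))$ is a wandering domain of level $n+1$. Finally, every wandering domain contains a disk. ∎

The following is a variant of Ou's closest approach [11, Section 6], in which each rescaling counts as a separate step.

**Definition 5.2** (Rescaled orbit). Let $U_0$ be a wandering disk of level $n$. Set $U_1=F_n(U_0)$. For $i\ge1$, if $U_i$ has level $m$, set
$$U_{i+1}=\begin{cases}\phi_m(U_i),\ \text{of level }m+1,&\text{if }U_i\subset C_m,\\ F_m(U_i),\ \text{of level }m,&\text{if }U_i\cap C_m=\emptyset.\end{cases}$$
A step of the first kind is a *rescaling*. All other steps, including the initial one, are *iterations*.

## 6 The Expansion Argument

The goal of this section is Proposition 6.3: a rescaled orbit cannot avoid a long run of rescalings for long.

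By Lemma 3.1, we may decrease $a$ so that $g$ is strictly decreasing on $[0,1+a]$ and $|g'(y)|>1$ for $q\le|y|\le1+a$. Note that $g(y)\le q$ exactly when $|y|\ge q$. By compactness and Lemma 3.1, there is $\beta\in(0,q)$ such that, for all $y\in I'$,
$$g(y)\le q+\beta\ \Longrightarrow\ |g'(y)|\ge1+2\beta,\tag{6.1}$$
$$g(y)\ge q-\beta\ \Longrightarrow\ \lambda|y|\le1+a/2,\tag{6.2}$$
$$g(y)<\hat q-\beta.\tag{6.3}$$
Put $E=1+\beta<2$.

### 6.1 One step

**Definition 6.1** (Arc). An *$\eta$-arc of level $n$* is a vertical graph $\Gamma=\{(\gamma(y),y):y\in J\}\subset D_n$ such that $J\subset I'$ is a compact interval and
$$\|\gamma-f_n\|_{C^1(J)}\le\eta.$$
Its *height* is $h(\Gamma)=|J|$.

An iteration resets the error $\eta$, and a rescaling multiplies it by a bounded factor. Both increase the height.

**Lemma 6.2.** *There is $M\ge2$ such that the following hold for large $n$.*

1. *The map $F_n$ sends a closed horizontal segment of length $r$ in $D_n$ onto an $e_n$-arc of level $n$ and height $r$.*

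*Let $\Gamma$ be an $\eta$-arc of level $n$, where $e_n\le\eta\le\beta/4$.*

2. *If $\Gamma\cap C_n=\emptyset$, then $F_n(\Gamma)$ is a $2e_n$-arc of level $n$ and height at least $E\,h(\Gamma)$.*

3. *If $\Gamma\subset C_n$, then $\phi_n(\Gamma)$ is an $M\eta$-arc of level $n+1$ and height at least $E\,h(\Gamma)$.*

*Proof.* Take $n$ so large that Proposition 4.1(4) and the following conditions hold:

- $D_n\subset I'\times\mathbb R$, and the sides of $C_n$ are within $\beta/2$ of their limits;
- $\|f_n-g\|_{C^1(I')}\le\beta/4$;
- $|s_n'|\ge2$, and $|s_n(y)+\lambda y|\le a/2$ on $I'$.

In parts 2 and 3 we then have $\|\gamma-g\|_{C^1(J)}\le\beta/2$.

(1) The image of $J\times\{y_0\}$ is the vertical graph of $f_n-\epsilon_n(\cdot,y_0)$ over $J$.

(2) Let $y\in J$. As $(\gamma(y),y)\notin C_n$, either $g(y)\le q+\beta$ or $g(y)\ge\hat q-\beta$. The second case is excluded by (6.3). Hence (6.1) gives $|\gamma'|\ge E$ on $J$.

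Thus $\gamma$ is a diffeomorphism of $J$ onto an interval $\gamma(J)\subset I'$ of length at least $E|J|$. The set $F_n(\Gamma)$ is the vertical graph over $\gamma(J)$ of
$$t\mapsto f_n(t)-\epsilon_n\big(t,\gamma^{-1}(t)\big).$$
Since $|(\gamma^{-1})'|\le1$, the last term has $C^1$-norm at most $2e_n$.

(3) Now $g\ge q-\beta$ on $J$, so $s_n(J)\subset I'$ by (6.2). Also $|s_n(J)|\ge E|J|$. The set $\phi_n(\Gamma)$ is the vertical graph of a function $\tilde\gamma$ over $s_n(J)$, and the formula for $\phi_n$ gives
$$(\tilde\gamma-f_{n+1})\circ s_n=s_n'\,\big(f_n\circ\gamma-f_n\circ f_n\big)-s_n'\,\epsilon_n(\gamma,\cdot)+\big(s_n\circ f_n^2\circ s_n^{-1}-f_{n+1}\big)\circ s_n.$$

We estimate the right side in $C^1(J)$. Both $\gamma$ and $f_n$ map $J$ into $I'$, where the maps $f_n$ are uniformly bounded in $C^2$. So the first term is $O(\eta)$. The other two terms are $O(e_n)$ by Proposition 4.1(4), since $\gamma'$ and $s_n'$ are uniformly bounded.

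As $e_n\le\eta$, the sum is $O(\eta)$. Composing with the contraction $s_n^{-1}$ does not increase the $C^1$-norm, so $\|\tilde\gamma-f_{n+1}\|_{C^1}\le M\eta$ for a uniform $M$. ∎

### 6.2 A long run of rescalings

Fix an integer $j\geq0$ with $\theta M^{2^{-j}}<1$, and put
$$K_n=2^{n-j}.$$
For large $n$,
$$M^{K_n}e_n=\big(\theta M^{2^{-j}}\big)^{2^n}\le\beta/4.\tag{6.4}$$

For a wandering disk $U$ of radius $r$ and large level, define
$$L(U)=\log\frac{|I'|}{r}.$$
Since $U\subset I'\times\mathbb R$, we have $L(U)\ge\log2$. Put $c=1/\log2+1/\log E$.

**Proposition 6.3.** *Let $U_0$ be a wandering disk of large level $n$. Its rescaled orbit contains $K_n$ consecutive rescalings. If the first such run is completed at step $T$, then*
$$K_n\le T\le c\,L(U_0).$$

*Proof.* Let $r$ be the radius of $U_0$. Choose a closed horizontal segment of length $r$ in $U_0$, and let $\Gamma_i\subset U_i$ be its image after $i$ steps. Let $k_i$ be the number of rescalings made since the last iteration among those steps.

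Suppose that $T\ge1$ and that the first $T-1$ steps do not contain $K_n$ consecutive rescalings. We claim that, for $1\le i\le T$,
$$\Gamma_i\ \text{is an }M^{k_i+1}e_n\text{-arc, and}\quad h(\Gamma_i)\ge E^{i-1}r.$$

For $i=1$ this is Lemma 6.2(1). Assume the claim for some $i<T$, and let $m\ge n$ be the level of $U_i$. Since $k_i<K_n$, inequality (6.4) gives
$$e_m\le M^{k_i+1}e_n\le\beta/4.$$
So Lemma 6.2 applies to $\Gamma_i$. After an iteration we obtain a $2e_m$-arc, and $2e_m\le Me_n$. After a rescaling we obtain an $M^{k_i+2}e_n$-arc. In both cases the height grows by a factor of at least $E$. This proves the claim.

No arc has height greater than $|I'|$. Therefore $E^{T-1}r\le|I'|$, and
$$T\le1+\frac{L(U_0)}{\log E}\le c\,L(U_0).$$
So a run of $K_n$ rescalings must occur, and the step completing the first run obeys this bound. The inequality $K_n\le T$ is immediate. ∎

## 7 The Thickness and the Descent

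During a long run, the curve may drift away from the graphs of the maps $f_n$. We then discard it and start again from a disk inside the current domain. Restarting from an inscribed set is Ou's idea [11, Section 10.1]; here a crude bound on its size is enough.

### 7.1 Thickness

**Lemma 7.1.** *There is $A>0$ such that the following holds for large $n$. Let $U\subset D_n$ be a disk of radius $r$. Then $F_n(U)$ contains a disk of radius $e^{-A2^n}r$. If $U\subset C_n$, then $\phi_n(U)$ contains a disk of radius $e^{-A}r$.*

*Proof.* Let $\Psi$ be a diffeomorphism defined on $U$ with $\|(D\Psi)^{-1}\|\le P$. Then $\Psi(U)$ contains a disk of radius $r/P$. Indeed, a ray from the image of the center, followed until it first leaves $\Psi(U)$, pulls back to a path of length at least $r$. So it suffices to bound the inverse derivatives.

We have
$$D\phi_n=s_n'\begin{pmatrix}f_n'-\partial_x\epsilon_n&-\partial_y\epsilon_n\\0&1\end{pmatrix},$$
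and $g'$ does not vanish on $[q,\hat q]$. By Proposition 4.1(3, 4), there is $b\ge1$ such that $\|D\phi_n\|\le b$ and $\|(D\phi_n)^{-1}\|\le b$ on $C_n$ for large $n$. This proves the statement about $\phi_n$.

Let $P_n=\sup_{D_n}\|(DF_n)^{-1}\|$. For large $n$, the conjugacy in Proposition 4.1(1) gives
$$P_{n+1}\le b^2\Big(\sup_{\overline{C_n}\,\cup\,F_n(\overline{C_n})}\|(DF_n)^{-1}\|\Big)^2\le b^2P_n^2.$$
The middle supremum is taken over a compact subset of $D_n$, so $P_{n+1}$ is finite. Moreover $b^2P_{n+1}\le(b^2P_n)^2$. By induction, there is $A$ with $P_n\le e^{A2^n}$ for large $n$. ∎

### 7.2 Nonexistence of wandering domains

**Theorem 7.2.** *Let $\delta>0$ and $I^v\supset I^h\Supset I$. For sufficiently small $\bar\epsilon>0$, no non-degenerate open map $F\in\mathcal I_\delta(I^h\times I^v,\bar\epsilon)$ has a wandering domain.*

*Proof.* Take $\bar\epsilon$ from Proposition 4.1, and suppose that $F$ has a wandering domain. Choose $N$ such that, for all $n\ge N$, Proposition 6.3 and Lemma 7.1 hold and
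$$(1+cA)\,2^{\,n-K_n}\le\tfrac12.\tag{7.1}$$
By Lemma 5.1, there are wandering disks of level at least $N$. For such a disk $U$, of level $n$, put
$$\mu(U)=2^{-n}L(U).$$

*The number $\mu$ is bounded below.* Proposition 6.3 gives $2^{n-j}=K_n\le c\,L(U)$. Hence
$$\mu(U)\ge2^{-j}/c.\tag{7.2}$$

*The number $\mu$ can be halved.* Follow the rescaled orbit of $U$ up to the step $T\le c\,L(U)$ given by Proposition 6.3. Let $m\ge n$ be the level at which the final run of $K_n$ rescalings begins. Then $U_T$ has level $m+K_n$, and all iterations among the first $T$ steps take place on levels at most $m$.

By Lemma 7.1, each of these $T$ steps reduces the radius of an inscribed disk by a factor of at most $e^{A2^m}$. So $U_T$ contains a wandering disk $U'$ with
$$L(U')\le L(U)+TA\,2^m\le(1+cA)\,2^m L(U).$$
Dividing by $2^{m+K_n}$ and using (7.1), we get
$$\mu(U')\le(1+cA)\,2^{\,n-K_n}\mu(U)\le\tfrac12\,\mu(U).$$

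The disk $U'$ again has level at least $N$. Repeating the construction contradicts (7.2). ∎

**Corollary 7.3.** *For $F$ as in Theorem 7.2, the union of the stable manifolds of the saddle periodic points is dense in $D$.*

*Proof.* A disk in the complement would be a wandering domain. ∎

**Remark 7.4.** If $\epsilon\equiv0$, the map is not open and the theorem does not apply. In that case Lemma 6.2 holds with $e_n=\eta=0$. The curve then stays on the graphs of the maps $f_n$ and grows forever, so no descent is needed. This is essentially Ou's proof that infinitely period-doubling renormalizable unimodal maps have no wandering intervals [11, Section 7].
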